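\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Q*}{Question}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spc}{Spc}
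\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cosupp}{Cosupp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\hunit}{\widehat{\mathbf{1}}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}

\begin{document}

\title{Completion and dualizability in tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dualizable localizing ideals of every stratified rigidly-compactly generated tt-$\infty$-category whose Balmer spectrum is noetherian of finite dimension or, more generally, has finite rank. They correspond to the subsets $S$ which become Thomason after base change to the product of the completed local units at the points of $S$. No cohomological hypothesis is needed. Zou asked whether these are just the convex subsets. This fails in both directions, and for locally finite-dimensional noetherian spectra we characterize exactly when it holds. We recover the theorems of Efimov and Zou, and we work out the classification for $E(n)$-local spectra and for derived Mackey functors. With no restriction on the rank, we show that every dualizable localizing ideal of a stratified category is compactly generated.
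\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classification of ideals by subsets of a space invites us to translate properties of ideals into geometry. For a commutative noetherian ring $R$, Neeman \cite{Neeman92} matched the localizing ideals of $\Der(R)$ with the subsets of $\Spec(R)$. Efimov \cite[Theorem~3.10]{Efimov24} then found the geometric meaning of dualizability with respect to the Lurie tensor product: an ideal is dualizable precisely when its subset is convex for the specialization order.

Now let $\cat C$ be a rigidly-compactly generated tt-$\infty$-category which is stratified in the sense of Barthel--Heard--Sanders \cite{BHS23}. Its localizing ideals are the subcategories $\cat C_S$ of objects supported on a subset $S$ of the Balmer spectrum. Zou \cite{Zou25} raised the following problem.

\begin{Q*}[Zou]
For stratified $\cat C$, is dualizability of $\cat C_S$ equivalent to convexity of $S$?
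\end{Q*}

\noindent He proved that it is, and that the dualizable ideals are compactly generated, when $\Spc(\cat C^c)$ is noetherian and $\cat C$ is \emph{locally cohomologically stratified} \cite[Theorem~4.9]{Zou25}. This hypothesis requires that in every local category the ring $\End^*(\unit)$ be noetherian, that the graded morphisms between compact objects form finitely generated modules, and that the Balmer spectrum be the homogeneous spectrum of this ring.

In this article we classify the dualizable ideals without any such hypothesis. Each point $P$ has a completed local unit $\hunit_P$; in $\Der(R)$ this is the completed local ring. For a subset $S$, base change to the commutative algebra $\prod_{P\in S}\hunit_P$ induces a map
\[
\varphi_S\colon \Spc\Bigl(\Mod\bigl(\textstyle\prod_{P\in S}\hunit_P\bigr)^c\Bigr)\longrightarrow\Spc(\cat C^c).
\]
We call $S$ \emph{formally Thomason} if $\varphi_S\inv(S)$ is a Thomason subset.

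\begin{Thm}\label{thm:intro-main}
Let $\cat C$ be a stratified rigidly-compactly generated tt-$\infty$-category whose spectrum has finite rank. Then support induces a bijection
\[
\left\{\begin{gathered}\text{dualizable localizing}\\ \text{ideals of }\cat C\end{gathered}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{gathered}\text{formally Thomason}\\ \text{subsets of }\Spc(\cat C^c)\end{gathered}\right\}.
\]
\end{Thm}

\noindent Spectra of finite rank (Definition~\ref{def:rank}) include all noetherian spectra of finite Krull dimension and all profinite spectra of finite Cantor--Bendixson rank. The full statement is Theorem~\ref{thm:main}, which needs no stratification and also covers dualizability of Bousfield localizations. Compact generation holds in any rank (Theorem~\ref{thm:lift}):

\begin{Thm}\label{thm:intro-cg}
Every dualizable localizing ideal of a stratified rigidly-compactly generated tt-$\infty$-category is compactly generated.
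\end{Thm}

We can now say when convexity is the right condition. Below, intervals refer to the specialization order, and $\gen(M)$ is the set of generalizations of $M$.

\begin{Thm}\label{thm:intro-convex}
Let $\cat C$ be stratified with noetherian spectrum, and assume that each $\gen(M)$ is finite-dimensional. The dualizable localizing ideals fail to correspond to the convex subsets if and only if there are points $Q<M$ and a connected component $K$ of the poset $(Q,M)$ such that $\varphi_{\{M\}}\inv(K)$ is open and closed in $\varphi_{\{M\}}\inv([Q,M))$.
\end{Thm}

\noindent This is Theorem~\ref{thm:convex}. The obstruction is absent as soon as the local categories satisfy a form of Krull's intersection theorem, so the theorems of Efimov and Zou are special cases (Corollary~\ref{cor:krull} and Example~\ref{exa:zou}). It is also absent for $E(n)$-local spectra, to which those theorems do not apply (Example~\ref{exa:chromatic}).

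On the other hand, the obstruction occurs in equivariant homotopy theory. In Proposition~\ref{prop:mackey} we list the dualizable ideals of derived Mackey functors for every finite group. For a cyclic group all localizing ideals are dualizable, although the spectrum can have arbitrarily large dimension. In the opposite direction, a convex subset of a non-noetherian spectrum need not give a dualizable ideal (Example~\ref{exa:stone}). Thus both implications in Zou's question fail.

We do not obtain a comparable geometric classification in infinite rank. Indeed, if there is a measurable cardinal then Theorem~\ref{thm:intro-main} fails for a stratified category with an infinite-dimensional noetherian spectrum (Example~\ref{exa:measurable}).

The arguments of Efimov and Zou study compact objects of $\cat C_S$ through their cohomology. We argue differently, in two steps. First we lift a dualizable ideal to a smashing ideal over a commutative algebra whose spectrum has two points above each point of $S$. Then we show that completion sees only one of the two sheets. This rests on Theorem~\ref{thm:products}: in finite rank, any product of objects of a localizing ideal is supported within the cosupport of that ideal.

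\subsection*{Related work}
Efimov already observed that the classification by convex subsets can fail over non-noetherian rings \cite[Remark~3.14]{Efimov24}, and we claim no novelty for the failure of convexity in Example~\ref{exa:valuation}. The idea that the spectrum of a completion controls how strata are glued is developed by Balmer--Sanders \cite{BS25}. Our first step is a relative form of the embedding of a locally rigid category in a rigid one; see \cite{Ramzi24}. The second adapts Mitchell's theorem on the cohomological dimension of directed sets \cite{Mitchell73} to coefficients in spectra. Corollary~\ref{cor:krull} uses a lifting property close to Sanders's theorem on faithful functors \cite[Theorem~4.1]{Sanders25}.

\section{Support and completion in tt-geometry}

We begin by fixing notation and collecting standard facts. References are \cite{Balmer05,BF11,BHS23,Zou23} for support, \cite{BCHS23} for cosupport, and \cite{DST19} for spectral spaces.

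\begin{Hyp}
Throughout the paper, $\cat C$ is a rigidly-compactly generated tt-$\infty$-category and $X\coloneqq\Spc(\cat C^c)$.
\end{Hyp}

\begin{Not}
We write $\hom$ for the internal hom, $\map$ for the mapping spectrum, $\Hom$ for its $\pi_0$, and $\ideal{x}$ for the localizing ideal generated by $x$. For points of $X$, the relation $Q\le P$ means $P\in\overline{\{Q\}}$. If $A$ is a commutative algebra in $\cat C$, then $\Mod(A)$ is again rigidly-compactly generated, and we put $\Spc(A)\coloneqq\Spc(\Mod(A)^c)$. A presentable stable category is \emph{dualizable} if it is so for the Lurie tensor product. This property passes to retracts and holds for compactly generated categories. Since $\cat C$ is rigid, a $\cat C$-module is dualizable if and only if it is dualizable over $\cat C$ \cite[Chapter~1, \S9.4]{GR17}.
\end{Not}

\begin{Rec}
A subset of $X$ is \emph{Thomason} if it is a union of supports of compact objects. Equivalently, it is specialization closed and its complement is proconstructible, that is, closed in the compact constructible topology. A proconstructible specialization closed subset is closed.

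A Thomason subset $Y$ determines an idempotent triangle $e_Y\to\unit\to f_Y$ and a finite localization $\cat C(X\setminus Y)\coloneqq\Mod(f_Y)$ with spectrum $X\setminus Y$. If $c$ is compact in this localization, then $c\oplus\Sigma c$ lifts to $\cat C^c$. For compact $k$ we have $\ideal{k}=\ideal{e_{\supp k}}$. The \emph{local category} at $P$ is $\cat C(\gen P)$.

A difference $W=Y_1\setminus Y_2$ of Thomason subsets is called \emph{weakly visible}. The object $g_W\coloneqq e_{Y_1}\otimes f_{Y_2}$ depends only on $W$, vanishes only for $W=\varnothing$, and satisfies $g_W\otimes g_{W'}\simeq g_{W\cap W'}$. The category $\ideal{g_W}$ is compactly generated, and its compact objects are those of $\cat C(X\setminus Y_2)$ which are supported in $W$. If $\varphi\colon\Spc(A)\to X$ is induced by a commutative algebra, then $A\otimes g_W\simeq g_{\varphi\inv(W)}$. In particular,
\begin{equation}\label{eq:image}
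A\otimes g_W=0\iff W\text{ misses the image of }\varphi .
\end{equation}
This image is proconstructible.
\end{Rec}

\begin{Rec}\label{rec:telescope}
For a set $I$, let $J(I)$ be the poset of its finite subsets. For compact $k$, let $\xi_k\colon\unit\to w_k$ be the cofiber of the evaluation $k^\vee\otimes k\to\unit$. Then $k\otimes\xi_k=0$, and $f_{\supp k}\otimes\xi_k$ is invertible. Given an infinite cardinal $\lambda$, call a Thomason subset $V$ \emph{$\lambda$-generated} if $V=\bigcup_{\alpha<\lambda}\supp(k_\alpha)$ with $k_\alpha$ compact (possibly zero). Repeating each $k_\alpha$ infinitely often, we have
\begin{equation}\label{eq:fV}
f_V\simeq\colim_{j\in J(\lambda)}c_j,\qquad c_j\coloneqq\bigotimes_{\alpha\in j}w_{k_\alpha}.
\end{equation}
In particular, $e_{\supp k}$ is a sequential colimit of compact objects supported in $\supp(k)$.

A morphism is \emph{phantom} if $\Hom(c,-)$ kills it for every compact $c$. Since every object is a filtered colimit of dualizable ones, a phantom map stays phantom after tensoring with any object.
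\end{Rec}

\begin{Rec}
Assume that every point is weakly visible, and write $g_P\coloneqq g_{\{P\}}$. One sets
\[
\Supp(x)\coloneqq\{P\mid g_P\otimes x\ne0\},\qquad \Cosupp(x)\coloneqq\{P\mid\hom(g_P,x)\neq0\},
\]
and $\cat C_S\coloneqq\{x\mid\Supp(x)\subseteq S\}$. The cosupport of a class of objects is the union of their cosupports. We have $\Cosupp(\hom(g_W,x))=W\cap\Cosupp(x)$, and tensoring with a compact object $k$ intersects both support and cosupport with $\supp(k)$.

We say that the \emph{local-to-global principle} holds if all points are weakly visible and the $g_P$ generate $\cat C$ as a localizing ideal. Then support and cosupport detect zero objects, and $\cat C_S$ is generated by the $g_P$ with $P\in S$. The principle holds when $X$ is noetherian. The category $\cat C$ is \emph{stratified} if and only if the principle holds and every localizing ideal is of the form $\cat C_S$. Given the principle, it suffices that each $\cat C_{\{P\}}$ be a minimal localizing ideal.

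Under the principle, if $W$ is weakly visible then $g_W\otimes-$ exhibits $\cat C_{S\cap W}$ as a retract of $\cat C_S$. In particular, $\cat C_W$ is dualizable. When $X$ is noetherian, the weakly visible subsets are the convex ones \cite[Lemma~4.6]{Zou25}.
\end{Rec}

\begin{Def}\label{def:rank}
The spectrum $X$ has \emph{finite rank} if there are Thomason subsets
\[
\varnothing=Y_{-1}\subseteq Y_0\subseteq\dots\subseteq Y_d=X
\]
such that every $P\in X_r\coloneqq Y_r\setminus Y_{r-1}$ admits a compact object $k_P$ with $\supp(k_P)\setminus Y_{r-1}=\{P\}$. Whenever $X$ has finite rank, we fix such data.
\end{Def}

\begin{Rem}
If $X$ is noetherian of finite dimension, take $Y_r=\{P\mid\dim\overline{\{P\}}\le r\}$. If $X$ is profinite of finite Cantor--Bendixson rank, take the Cantor--Bendixson filtration. In general, $X_r$ is a disjoint union of Thomason singletons in $X\setminus Y_{r-1}$, so
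\begin{equation}\label{eq:layer}
g_{X_r}\simeq\bigoplus_{P\in X_r}g_P,\qquad g_P= e_{\supp k_P}\otimes f_{Y_{r-1}}.
\end{equation}
Hence finite rank implies the local-to-global principle.
\end{Rem}

\begin{Def}
Assume that every point is weakly visible. The \emph{completed local unit} $\hunit_P$ is the Bousfield localization of $\unit$ with respect to $g_P\otimes-$. It is a commutative algebra, and every $g_P$-local object is a module over it. Explicitly, if $\{P\}=Y_1\setminus Y_2$ then $\hunit_P\simeq\hom(e_{Y_1},f_{Y_2})$. For $S\subseteq X$ put
\[
A_S\coloneqq\prod_{P\in S}\hunit_P
\]
and let $\varphi_S\colon\Spc(A_S)\to X$ be the induced map. We abbreviate $\varphi_{\{P\}}$ to $\varphi_P$. The subset $S$ is \emph{formally Thomason} if $\varphi_S\inv(S)$ is Thomason.
\end{Def}

\section{Dualizable ideals and smashing ideals}

The goal of this section is to realize a dualizable ideal $\cat C_S$ as an ideal generated by compact objects in a category of modules.

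\begin{Prop}\label{prop:B}
Let $\cat L$ be a dualizable localizing ideal of $\cat C$ which is generated by the objects $x\otimes y$ with $x,y\in\cat L$. There is a map of commutative algebras $B\to\unit$, with fiber $e$, having the following properties.
\begin{enumerate}
\item The $B$-modules with underlying object in $\cat L$ form a product $\cat L'\times\cat L''$ of two localizing ideals of $\Mod(B)$. Each factor is mapped equivalently onto $\cat L$ by the forgetful functor.
\item For $x\in\cat L$, both components of $x\to B\otimes x=x'\oplus x''$ are invertible in $\cat C$.
\item The triangle $e\to B\to\unit$ is idempotent in $\Mod(B)$, and $\cat L'=\ideal{e}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $i\colon\cat L\to\cat C$ be the inclusion, let $\cat E\coloneqq\Fun^L_{\cat C}(\cat L,\cat C)$ be the dual of $\cat L$ over $\cat C$, and let $u\colon\cat C\to\cat E$ be the dual of $i$.

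\emph{Step 1: $u$ is symmetric monoidal and $ui$ is an equivalence.} The functor $\cat L\otimes_{\cat C}-\simeq\Fun^L_{\cat C}(\cat E,-)$ preserves fully faithful functors. So $\cat L\otimes i\colon\cat L\otimes_{\cat C}\cat L\to\cat L$ is fully faithful, and by the hypothesis on generators it is an equivalence. Dually, $\cat E\otimes u$ is an equivalence. By \cite[Proposition~4.8.2.9]{HA}, $u$ is therefore the unit of a commutative $\cat C$-algebra structure on $\cat E$.

Every $F\in\Fun^L_{\cat C}(\cat L,\cat C)$ takes values in $\cat L$, because $F(x\otimes y)\simeq x\otimes F(y)$. Thus
\[
i\otimes\cat E\colon\ \cat L\otimes_{\cat C}\cat E\simeq\Fun^L_{\cat C}(\cat L,\cat L)\longrightarrow\Fun^L_{\cat C}(\cat L,\cat C)=\cat E
\]
is an equivalence, and so is its dual $\cat L\otimes u\colon\cat L\to\cat L\otimes_{\cat C}\cat E$. Their composite is $ui$. As this equivalence is $\cat C$-linear, for any commutative algebra $R$ the functor $u$ identifies the $R$-modules lying in $\cat L$ with the $uR$-modules in $\cat E$.

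\emph{Step 2: a splitting.} Let $R$ be the image of $\unit_{\cat E}$ under the right adjoint of $u$. It is a commutative algebra, and the counit $\epsilon\colon uR\to\unit_{\cat E}$ is an algebra map. Choose $a\in\cat L$ and an identification $ua=\unit_{\cat E}$. Let $\eta\colon a\to R$ be its adjoint and put $\sigma\coloneqq u\eta$, so that $\epsilon\sigma=\id$. Let $m\colon R\otimes a\to a$ be the map in $\cat L$ with $um=\epsilon$. The two maps
\[
R\otimes a\xrightarrow{R\otimes\eta}R\otimes R\to R\qquad\text{and}\qquad R\otimes a\xrightarrow{m}a\xrightarrow{\eta}R
\]
agree, since both are adjoint to $\epsilon$. Applying $u$, we find that multiplication by $\sigma$ on $uR$ is the composite $\sigma\epsilon$. Hence $\sigma$ is an idempotent element, and it splits off a factor: $uR\simeq\unit_{\cat E}\times T'$ as commutative algebras, with $\epsilon$ the first projection.

\emph{Step 3: the algebra $B$.} Consider the symmetric monoidal functor $v\colon\Mod(R)\to\cat E$ given by $vN=uN\otimes_{uR}\unit_{\cat E}$. The map $\map_R(N,R)\to\map(vN,\unit_{\cat E})$ is an equivalence for $N=R\otimes x$ by adjunction, hence for all $N$. Let $e$ be the $R$-module in $\cat L$ for which $ue$ is the first factor of $uR$. We get an $R$-linear map $e\to R$ which $v$ sends to an equivalence. Its cofiber $T$ satisfies $uT\simeq T'$. The object $e\otimes_RT$ lies in $\cat L$ and is killed by $u$, so it vanishes. Thus $T$ is an idempotent, hence commutative, $R$-algebra. Define
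\[
B\coloneqq R\times_T\unit .
\]
The fiber of $B\to\unit$ is $e$. Moreover $uB\simeq\unit_{\cat E}\times\unit_{\cat E}$, and $B\to\unit$ induces the second projection. Together with Step~1, this gives (a) and (b), with $e\in\cat L'$. For $N\in\cat L'$, the object $N\otimes_B\unit$ lies in $\cat L$ and is killed by $u$, so it vanishes. This gives (c).
\end{proof}

\begin{Rem}
To see that $\cat L'$ is generated by compact $B$-modules we use the next lemma. It is in the spirit of the deduction of the telescope conjecture from stratification in \cite[Section~9]{BHS23}.
\end{Rem}

\begin{Lem}\label{lem:finite}
Let $e\to\unit\to f$ be an idempotent triangle in a rigidly-compactly generated tt-$\infty$-category $\cat D$. Let $\mathcal W$ be a cover of $\Spc(\cat D^c)$ by weakly visible subsets such that the functors $g_W\otimes-$, $W\in\mathcal W$, are jointly conservative. Assume that each of these $g_W$ is killed by $e$ or by $f$. Then the union $Y$ of those $W\in\mathcal W$ with $f\otimes g_W=0$ is Thomason, and $e\simeq e_Y$.
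\end{Lem}

\begin{proof}
Let $Z$ be the image of $\Spc(f)\to\Spc(\cat D^c)$. It misses $Y$ by \eqref{eq:image}. Suppose that $e\otimes g_W=0$ and $P\in W$. For every basic constructible neighborhood $N=\supp(a)\setminus\supp(b)$ of $P$ we have $f\otimes g_{W\cap N}\simeq g_{W\cap N}\ne0$, so $N$ meets $Z$. Since $Z$ is proconstructible, $P\in Z$. Hence $Z$ is the complement of $Y$.

We claim that $Z$ is closed under generalization. Otherwise there is $Q\notin Z$ with $Z\cap\overline{\{Q\}}\ne\varnothing$. This intersection is a spectral space, so it has a point $P$ with no proper generalization in it. Pass to the local category at $P$, where $Z\cap\overline{\{Q\}}=\{P\}$. A weakly visible subset containing the unique closed point is Thomason. So there is a compact object $k\neq0$ with $e\otimes k=0$ and $V\coloneqq\supp(k)\subseteq Z$. The proconstructible set $Z\setminus V$ misses $\overline{\{Q\}}$, which is the filtered intersection of the supports containing $Q$. By compactness there is a compact object $c$ with $Q\in\supp(c)$ and $Z\cap\supp(c)\subseteq V$.

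Now $c\otimes f_V$ is killed by $f$, by \eqref{eq:image}, while $c\otimes e_V$ is killed by $e$. The connecting map $c\otimes f_V\to\Sigma c\otimes e_V$ therefore vanishes, and $c\otimes f_V$ is a summand of $c$. It is thus a compact object whose support misses the closed point, so it is zero. This gives $Q\in\supp(c)\subseteq V\subseteq Z$, a contradiction.

So $Y$ is Thomason. Both $e\otimes f_Y$ and $f\otimes e_Y$ are killed by every $g_W$ with $W\in\mathcal W$. Hence they vanish, and $e\simeq e\otimes e_Y\simeq e_Y$.
\end{proof}

\begin{Thm}\label{thm:lift}
Assume that $\cat C$ satisfies the local-to-global principle and that $\cat L=\cat C_S$ is dualizable. Then $\cat C_S$ is compactly generated. More precisely, let $B$ be as in Proposition~\ref{prop:B} and let $\psi\colon\Spc(B)\to X$ be the induced map.
\begin{enumerate}
\item The fiber of $\psi$ over $P\in S$ consists of two weakly visible points $P',P''$, and $B\otimes g_P\simeq g_{P'}\oplus g_{P''}$ with $g_{P'}\in\cat L'$ and $g_{P''}\in\cat L''$. All other fibers are singletons.
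\item The set $S'\coloneqq\{P'\mid P\in S\}$ is Thomason and $\cat L'=\ideal{e_{S'}}$.
\item If $X$ has finite rank then so does $\Spc(B)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition~\ref{prop:B} applies because $g_P\otimes g_P\simeq g_P$. Let $P\in S$ and write $\{P\}=\supp(k)\setminus Y$ with $k$ compact and $Y$ Thomason. The object $c\coloneqq B\otimes k\otimes f_Y$ is compact in the finite localization of $\Mod(B)$ away from $\psi\inv(Y)$, and its support there is $\psi\inv(P)$. It lies in $\cat L$, so it splits as $c'\oplus c''$ with $c'\otimes_Bc''=0$. The supports $W_P'$ and $W_P''$ of these summands partition $\psi\inv(P)$. They are weakly visible in $\Spc(B)$, and $B\otimes g_P\simeq g_{W'_P}\oplus g_{W''_P}$ with the first summand in $\cat L'$ and the second in $\cat L''$.

Apply Lemma~\ref{lem:finite} to $e\to B\to\unit$ and to the cover by the sets $W'_P,W''_P$ for $P\in S$ and $\psi\inv(P)$ for $P\notin S$. Joint conservativity comes from the local-to-global principle in $\cat C$. We find that $S'\coloneqq\bigcup_{P\in S} W'_P$ is Thomason and that $\cat L'=\ideal{e_{S'}}$. In particular, $\cat C_S\simeq\cat L'$ is compactly generated.

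The complement of $S'$ is the spectrum of the finite localization $\Mod(\unit)=\cat C$, so $\psi$ maps it bijectively onto $X$. It remains, for (a) and (b), to see that $W'_P$ is a point. The forgetful functor is a $\cat C$-linear equivalence $\ideal{g_{W'_P}}\simeq\ideal{g_P}$. Any nonzero compact object of $\ideal{g_P}$ generates it as a localizing ideal. Hence any nonzero compact object of $\ideal{g_{W'_P}}$ has support equal to $W'_P$. As supports separate points, $W'_P$ is a singleton.

For (c), use the filtration $\psi\inv(Y_r)$. Over $P\notin S$ take the compact object $B\otimes k_P$. Over $P\in S\cap X_r$, run the above construction with $k=k_P$ and $Y=Y_{r-1}$, and take compact lifts of $c'\oplus\Sigma c'$ and $c''\oplus\Sigma c''$.
\end{proof}

This proves Theorem~\ref{thm:intro-cg}.

\section{Products and cosupport}

This section is independent of the previous one. Its purpose is the following result.

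\begin{Thm}\label{thm:products}
Assume that $X$ has finite rank. Let $\cat Y\subseteq\cat C$ be a full subcategory closed under coproducts and under tensoring with compact objects. Then
\[
\Supp\Bigl(\prod_iy_i\Bigr)\subseteq\Cosupp(\cat Y)
\]
for every family $(y_i)$ of objects of $\cat Y$.
\end{Thm}

\begin{Rem}
The difficulty is that the objects $f_V$ need not be countable colimits of compact objects. We first treat colimits of size $\aleph_n$, and then use the rank to reduce to that case. We need Goblot's theorem \cite{Goblot70}: over a directed set of cardinality at most $\aleph_m$, the functors $\lim^p$ on inverse systems of abelian groups vanish for $p>m+1$. By the Postnikov tower, a limit of connective spectra over such a set is then $(-m-1)$-connective.
\end{Rem}

\begin{Not}
Consider inverse systems of spectra indexed by $J(I)$. Let $\underline\bbS$ be the constant system on the sphere spectrum. For $i\in J(I)$, let $\Delta_i$ be the representable system: $\Delta_i(j)=\bbS$ if $j\subseteq i$, and $\Delta_i(j)=0$ otherwise. Thus $\map(\Delta_i,F)=F(i)$ and $\map(\underline\bbS,F)=\lim F$.
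\end{Not}

\begin{Lem}\label{lem:mitchell}
Let $|I|=\aleph_n$ with $0\le n<\omega$. There exist a family $(i_t)_{t\in T}$ in $J(I)$ and a map $\theta\colon\underline\bbS\to\Sigma^{n+1}\bigoplus_t\Delta_{i_t}$ with the following property. For all spectra $K_t$ and all nonzero elements $x_t\in\pi_0K_t$, the composite
\[
x\theta\colon\ \underline\bbS\longrightarrow\Sigma^{n+1}\bigoplus_t\Delta_{i_t}\longrightarrow\Sigma^{n+1}\bigoplus_t\Delta_{i_t}\otimes K_t
\]
is nonzero.
\end{Lem}

\begin{proof}
We may take $I=\kappa\coloneqq\omega_n$, and we induct on $n$. For $n=0$, put $i_m=\{0,\dots,m-1\}$ and let $\theta$ be the connecting map of the telescope presenting $\underline\bbS=\colim_m\Delta_{i_m}$. If $x\theta=0$, there are elements $z_m\in\bigoplus_{l\ge m}\pi_0K_l$ with $z_m-z_{m+1}=x_m$. Then the $m$th component of $z_0$ is $x_m\neq0$ for every $m$, which is impossible.

Let $n\ge1$. For $\xi\le\kappa$ we regard systems on $J(\xi)$ as systems on $J(\kappa)$ through extension by zero, which is fully faithful. Let $\bbS_\xi=\colim_{i\in J(\xi)}\Delta_i$ be the image of the constant system. The $\bbS_\xi$ form a continuous chain, and $\bbS_\xi$ is $\kappa$-compact for $\xi<\kappa$. For $\omega_{n-1}\le\xi<\kappa$, the induction hypothesis provides $\theta_\xi\colon\bbS_\xi\to\Sigma^nF_\xi$, where $F_\xi$ is a sum of systems $\Delta_i$ with $i\subseteq\xi$. For smaller $\xi$ put $F_\xi=0$. Write $F_{<\xi}=\bigoplus_{\eta<\xi}F_\eta$.

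\emph{Construction.} We define recursively a continuous chain of maps
\[
\Theta_\xi\colon\bbS_\xi\to\Sigma^{n+1}F_{<\xi}\qquad(\xi\le\kappa),
\]
taking colimits at limit ordinals. For $\xi<\kappa$, the map $\Theta_\xi$ is null by Goblot's theorem, so it extends over $\bbS_{\xi+1}$. Choose an extension as the component of $\Theta_{\xi+1}$ in $F_{<\xi}$. As the component in $F_\xi$ take
\[
\bbS_{\xi+1}\longrightarrow\bbS_{\xi+1}/\bbS_\xi\xrightarrow{\ \partial\ }\Sigma\bbS_\xi\xrightarrow{\Sigma\theta_\xi}\Sigma^{n+1}F_\xi,
\]
with the null-homotopy on $\bbS_\xi$ supplied by the first arrow. The map induced by $\Theta$ on the $\xi$th successive cofibers is then $\Sigma\theta_\xi\circ\partial$. Put $\theta\coloneqq\Theta_\kappa$.

\emph{Nontriviality.} Given $(K_t,x_t)$, let $x\colon F_\xi\to G_\xi$ be the resulting maps. Suppose that $h$ is a null-homotopy of $x\theta$. For $\xi\le\eta<\kappa$, let $N(\xi,\eta)$ be the space of null-homotopies of $\bbS_\xi\to\Sigma^{n+1}G_{<\eta}$ lifting $h|_{\bbS_\xi}$. This is contravariant in $\xi$ and covariant in $\eta$, and it turns suprema in $\xi$ into limits. Since $\bbS_\xi$ is $\kappa$-compact, $\colim_{\eta<\kappa}N(\xi,\eta)$ is contractible.

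We can therefore choose ordinals $\omega_{n-1}=\xi_0<\xi_1<\cdots<\kappa$ and points $l_m\in N(\xi_m,\xi_{m+1})$ such that $l_m$ and $l_{m+1}$ have the same image in $\pi_0N(\xi_m,\xi_{m+2})$. Let $\xi=\sup_m\xi_m<\kappa$. The $l_m$ define an element of $\lim_m\pi_0N(\xi_m,\xi)$, so $N(\xi,\xi)\simeq\lim_mN(\xi_m,\xi)$ is nonempty. A point of this space, together with $h$, is a null-homotopy of the morphism of arrows
\[
(\bbS_\xi\to\bbS_\kappa)\longrightarrow\Sigma^{n+1}(G_{<\xi}\to G_{<\kappa}).
\]
So the induced map on cofibers is zero. Restricting it to $\bbS_{\xi+1}/\bbS_\xi$ and projecting to $G_\xi$ gives $\Sigma(x\theta_\xi)\circ\partial=0$. In other words, $x\theta_\xi$ extends over $\bbS_{\xi+1}$. But $\map(\bbS_{\xi+1},G_\xi)=\lim_{J(\xi+1)}G_\xi=0$, since $G_\xi(j)=0$ whenever $\xi\in j$. Thus $x\theta_\xi=0$, contrary to the choice of $\theta_\xi$.
\end{proof}

\begin{Lem}\label{lem:small}
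Let $\cat Y$ be as in Theorem~\ref{thm:products} and let $V$ be an $\aleph_n$-generated Thomason subset, with $n<\omega$. If $\hom(f_V,y)=0$ for all $y\in\cat Y$, then $f_V\otimes z=0$ for every product $z$ of objects of $\cat Y$.
\end{Lem}

\begin{proof}
Write $f_V=\colim_{j\in J}c_j$ as in \eqref{eq:fV}, so that $c_\varnothing=\unit$. We claim that for some $i\in J$ the restriction $\Hom(c_i,y)\to\Hom(\unit,y)$ is zero for all $y\in\cat Y$. If not, choose for each $i$ a map $a_i\colon c_i\to y_i$ with $y_i\in\cat Y$ whose restriction to $\unit$ is nonzero. Take $(i_t)$ and $\theta$ from Lemma~\ref{lem:mitchell}. Put $H_t(j)=\map(c_j,y_{i_t})$ and $K_t=H_t(\varnothing)$, and let $x_t\in\pi_0K_t$ be the restriction of $a_{i_t}$. By the Yoneda lemma, $a_{i_t}$ lifts $\Delta_{i_t}\to\Delta_{i_t}\otimes K_t$ to the pointwise tensor product $\Delta_{i_t}\otimes H_t$. Since the $c_j$ are compact and the diagonal of $J\times J$ is cofinal,
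\[
\lim\bigoplus_t\Delta_{i_t}\otimes H_t\simeq\lim_{j'}\lim_j\map\Bigl(c_j,\bigoplus_{t:\,j'\subseteq i_t}y_{i_t}\Bigr)\simeq\lim_{j'}\map\Bigl(f_V,\bigoplus_{t:\,j'\subseteq i_t}y_{i_t}\Bigr)=0.
\]
Hence $x\theta=0$, a contradiction. This proves the claim.

For compact $a$, the object $a^\vee\otimes z$ is again a product of objects of $\cat Y$. So the claim shows that $c_i^\vee\otimes z\to z$ is phantom. After tensoring with $f_V$ this map is both phantom and invertible, whence $f_V\otimes z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Let $\cat Y_n$ be the class of limits of inverse systems in $\cat Y$ indexed by $J(\aleph_n)$. Then $\cat Y\subseteq\cat Y_0\subseteq\cat Y_1\subseteq\cdots$, and all these classes have cosupport $Z\coloneqq\Cosupp(\cat Y)$. A \emph{witness} for a point $Q\in X_r$ is a map $f_{Y_{r-1}}\to z$ whose restriction to $\unit$ is nonzero, where $z\in\cat Y_r$ and $\Cosupp(z)\subseteq\supp(k_Q)$. If there is a witness, then $\hom(f_{Y_{r-1}},z)$ is a nonzero object with cosupport in $Z\cap\{Q\}$, so $Q\in Z$. It therefore suffices to prove the following, by induction on $r$ and for all $\cat Y$ at once.

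\smallskip
\noindent\emph{Claim. If $Q\in X_r$ lies in $Z$, or in the support of a product of objects of $\cat Y$, then $Q$ has a witness.}
\smallskip

Replacing $\cat Y$ by its subcategory of objects $k_Q\otimes y$ preserves the hypotheses. So we may assume that $Z\subseteq\supp(k_Q)\subseteq Y_{r-1}\cup\{Q\}$. It is now enough to find
\begin{equation}\label{eq:goal}
\begin{gathered}
\text{an $\aleph_r$-generated $V\subseteq Y_{r-1}$, an object $z\in\cat Y_r$, and}\\
\text{a map $f_{Y_{r-1}}\to z$ whose restriction to $f_V$ is nonzero.}
\end{gathered}
\end{equation}
Indeed, $\hom(f_V,z)\in\cat Y_r$ by \eqref{eq:fV} and $J(\aleph_r)\times J(\aleph_r)\cong J(\aleph_r)$. The adjoint $f_{Y_{r-1}}\to\hom(f_V,z)$ of the map $f_{Y_{r-1}}\otimes f_V\simeq f_{Y_{r-1}}\to z$ is then a witness.

Let $s\ge-1$ be the least integer such that $Z\setminus\{Q\}\subseteq Y_s\cup V_1$ for some $\aleph_r$-generated $V_1\subseteq Y_{r-1}$, and fix such a $V_1$. Note that $s\le r-1$.

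\emph{Case $s=-1$.} Put $V=V_1$. There is $y\in\cat Y$ with $\hom(f_V,y)\ne0$. For otherwise, since $Q\notin V$, the point $Q$ would lie neither in $Z$ nor, by Lemma~\ref{lem:small}, in the support of a product. After tensoring $y$ with a compact object we obtain a nonzero map $f_V\to y$. The fiber of $f_V\to f_{Y_{r-1}}$ is $g_{Y_{r-1}\setminus V}$, and $Y_{r-1}\setminus V$ misses $Z$. So the map extends over $f_{Y_{r-1}}$, which gives \eqref{eq:goal}. This case covers $r=0$.

\emph{Case $s\ge0$.} The set $(Z\cap X_s)\setminus V_1$ has more than $\aleph_r$ elements, since otherwise we could add the corresponding sets $\supp(k_P)$ to $V_1$ and lower $s$. Choose a subset $I$ of cardinality $\aleph_r$ and put $V=\bigcup_{P\in I}\supp(k_P)$. By induction, each $P\in I$ has a witness
\[
a_P\colon f_{Y_{s-1}}\longrightarrow z_P=\lim_{j\in J(\aleph_s)}y_{P,j}.
\]
Put $z\coloneqq\lim_j\bigoplus_{P\in I}y_{P,j}\in\cat Y_s$, with inclusions $\iota_P\colon z_P\to z$ and projections $\pi_P\colon z\to z_P$. The unit is compact, and limits of spectra over $J(\aleph_s)$ commute with $\aleph_{s+1}$-filtered colimits. Hence
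\begin{equation}\label{eq:few}
\text{for any $b\colon\unit\to z$, at most $\aleph_s$ of the maps $\pi_Pb$ are nonzero.}
\end{equation}

By \eqref{eq:layer} there is a triangle
\[
\bigoplus_{P\in X_s\setminus V_1}g_P\longrightarrow e_{Y_{r-1}}\otimes f_{V_1\cup Y_{s-1}}\longrightarrow g_W,\qquad W=Y_{r-1}\setminus(V_1\cup Y_s).
\]
Map its first term to $z$ by the composite of $g_P\to f_{Y_{s-1}}$ with $\iota_Pa_P$ for $P\in I$, and by zero on the other summands. Since $W$ misses $Z$, we have $\hom(g_W,z)=0$, so this map extends over the middle term. Precomposing, we get $h\colon e_{Y_{r-1}}\to z$ which, for each $P\in I$, agrees on $e_{\supp k_P}$ with $\iota_Pa_P|_{\unit}$.

Suppose that $h|_{e_V}$ extends to $b\colon\unit\to z$. Then $\pi_Pb$ and $a_P|_{\unit}$ agree on $e_{\supp k_P}$. As $\Cosupp(z_P)\subseteq\supp(k_P)$, they are equal. So $\pi_Pb\ne0$ for all $P\in I$, which contradicts \eqref{eq:few} because $s<r$. Therefore $h|_{e_V}$ does not extend over $\unit$. This means that the composite
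\[
f_V\longrightarrow f_{Y_{r-1}}\longrightarrow\Sigma e_{Y_{r-1}}\xrightarrow{\Sigma h}\Sigma z
\]
is nonzero, and \eqref{eq:goal} holds again.
\end{proof}

\section{Completion and dualizability}

We now combine the two previous sections. Write $S^c=X\setminus S$, and note that $\cat C/\cat C_{S^c}$ is the Bousfield localization of $\cat C$ at $\bigoplus_{P\in S}g_P$.

\begin{Thm}\label{thm:main}
Assume that $X$ has finite rank. For $S\subseteq X$ the following are equivalent.
\begin{enumerate}
\item $\cat C_S$ is dualizable.
\item $\cat C_S$ is compactly generated.
\item $S$ is formally Thomason.
\item The composite $\cat C_S\hookrightarrow\cat C\to\cat C/\cat C_{S^c}$ is an equivalence.
\item $\cat C/\cat C_{S^c}$ is dualizable.
\end{enumerate}
If $\cat C$ is stratified, then $S\mapsto\cat C_S$ is thus an inclusion-preserving bijection from the formally Thomason subsets to the dualizable localizing ideals.
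\end{Thm}

\begin{proof}
The equivalence of (a) and (b) follows from Theorem~\ref{thm:lift}.

(a)$\Rightarrow$(c). We use the notation of Theorem~\ref{thm:lift}; recall that $\Spc(B)$ has finite rank. For $Q\in S$ we have $Q''\notin\Cosupp(\cat L')$, because $g_{Q''}$ belongs to the ideal $\cat L''$, which is orthogonal to $\cat L'$. By Theorem~\ref{thm:products}, applied in $\Mod(B)$, the object $g_{Q''}$ kills every product of objects of $\cat L'$.

For $P\in S\cap X_r$, the completed local unit of $\Mod(B)$ at $P'$ is
\[
\widehat B_{P'}\simeq\hom_B(e_{\supp k_{P'}},f_{\psi\inv Y_{r-1}})\simeq\lim_n\,(a_n^\vee\otimes_B f_{\psi\inv Y_{r-1}}),
\]
where the $a_n$ are compact and supported in $\supp(k_{P'})$; see Recollection~\ref{rec:telescope}. The terms of this tower lie in $\ideal{g_{P'}}\subseteq\cat L'$. Hence $A'\coloneqq\prod_{P\in S}\widehat B_{P'}$ is the fiber of a map between products of objects of $\cat L'$, and so
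\begin{equation}\label{eq:sheet}
g_{Q''}\otimes_BA'=0\qquad\text{for all }Q\in S.
\end{equation}

We next identify $A'$ as an algebra in $\cat C$. If $x\otimes g_P=0$ then $(B\otimes x)\otimes_Bg_{P'}=0$, so $\widehat B_{P'}$ is $g_P$-local. By \eqref{eq:sheet},
\[
g_P\otimes\widehat B_{P'}\simeq(g_{P'}\oplus g_{P''})\otimes_B\widehat B_{P'}\simeq g_{P'},
\]
and the unit map from $g_P$ to this object is invertible by Proposition~\ref{prop:B}(b). Thus $\widehat B_{P'}\simeq\hunit_P$ and $A'\simeq A_S$ as commutative algebras in $\cat C$. It follows that $\varphi_S=\psi\chi$, where $\chi\colon\Spc(A')\to\Spc(B)$ is induced by $B\to A'$. By \eqref{eq:sheet} and \eqref{eq:image}, the image of $\chi$ contains no $Q''$ with $Q\in S$. Therefore $\varphi_S\inv(S)=\chi\inv(S')$, which is Thomason.

(c)$\Rightarrow$(d). Let $\Gamma$ be the right adjoint of $\cat C_S\hookrightarrow\cat C$. Let $\cat G$ be the thick subcategory of objects $z$ for which the cofiber of $\Gamma z\to z$ lies in $\cat C_{S^c}$. Put $Y=\varphi_S\inv(S)$. For an $A_S$-module $N$ consider the triangle
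\[
e_Y\otimes_{A_S}N\longrightarrow N\longrightarrow f_Y\otimes_{A_S}N
\]
in $\cat C$. Since $A_S\otimes g_P\simeq g_{\varphi_S\inv(P)}$, the first term is killed by $g_P$ for $P\notin S$. For the same reason, the third term is killed by both $g_P\otimes-$ and $\hom(g_P,-)$ for $P\in S$. So the first term is $\Gamma N$, and $N\in\cat G$.

An object $z\in(\cat C_{S^c})^\perp$ has cosupport in $S$. By \eqref{eq:layer} it has a finite filtration with layers
\[
\hom(g_{X_r},z)\simeq\prod_{P\in S\cap X_r}\hom(g_P,z).
\]
These are $A_S$-modules, so $z\in\cat G$. Now identify $\cat C/\cat C_{S^c}$ with $(\cat C_{S^c})^\perp$. The functor in (d) has right adjoint $\Gamma$, and we have just shown that the counit is invertible. The functor is conservative because $\cat C_S\cap\cat C_{S^c}=0$. Hence it is an equivalence.

(d)$\Rightarrow$(e). Condition (d) makes $\cat C/\cat C_{S^c}$ a retract of $\cat C$.

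(e)$\Rightarrow$(a). The dual of $\cat C/\cat C_{S^c}$ over $\cat C$ is
\[
\Fun^L_{\cat C}(\cat C/\cat C_{S^c},\cat C)\simeq\{x\in\cat C\mid x\otimes\cat C_{S^c}=0\}=\cat C_S.\qedhere
\]
\end{proof}

\begin{Rem}
For Thomason $S$, condition (d) is the familiar equivalence between torsion and complete objects \cite{DG02}. The theorem says that this equivalence holds for precisely the dualizable ideals $\cat C_S$.
\end{Rem}

\begin{Rem}\label{rem:finite}
If $\gen(M)$ is finite, then $\varphi_M\inv(S)$ is constructible, so it is Thomason exactly when it is specialization closed. For finite $X$ the criterion therefore reads as follows: $\cat C_S$ is dualizable if and only if, for each $M\in S$ and each specialization $x\le y$ in $\Spc(\hunit_M)$, the condition $\varphi_M(x)\in S$ implies $\varphi_M(y)\in S$.
\end{Rem}

\section{Convexity and examples}

Finally, we compare formally Thomason subsets with convex ones and compute some cases. A \emph{component} of a poset is a class for the equivalence relation generated by comparability.

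\begin{Thm}\label{thm:convex}
Assume that $X$ is noetherian and that each $\gen(M)$ is finite-dimensional. The following are equivalent.
\begin{enumerate}
\item For every $S\subseteq X$, the ideal $\cat C_S$ is dualizable if and only if $S$ is convex.
\item For no $Q<M$ and no component $K$ of the open interval $(Q,M)$ is $\varphi_M\inv(K)$ open and closed in $\varphi_M\inv([Q,M))$.
\end{enumerate}
They hold if, for every $M$, each immediate specialization $Q<P$ in $\gen(M)$ is the image of a specialization in $\Spc(\hunit_M)$.
\end{Thm}

\begin{proof}
For $S\subseteq\gen(M)$, neither $\cat C_S$ nor $A_S$ changes when we pass to the local category at $M$, where Theorem~\ref{thm:main} applies. Given $Q<M$, write $\Omega=\varphi_M\inv([Q,M))$. This is a constructible subset of $\Spc(\hunit_M)$.

(b)$\Rightarrow$(a). Convex subsets are weakly visible, so they give dualizable ideals. Suppose that $\cat C_S$ is dualizable and $S$ is not convex. Choose $Q<M$ in $S$ with $[Q,M]\not\subseteq S$ such that the longest chain in $[Q,M]$ is as short as possible. Passing to a retract, we may replace $S$ by $S\cap[Q,M]$. If $P\in S\cap(Q,M)$, then $[Q,P]$ and $[P,M]$ lie in $S$ by minimality. Hence $S\cap(Q,M)$ is a union of components, and some component $K$ misses $S$.

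By Theorem~\ref{thm:main}, $S$ is formally Thomason. Pulling back along $A_S\to\hunit_M$ shows that $\varphi_M\inv(S)$ is Thomason. For each component $K'$, the set $K'\cup\{M\}$ is Thomason in $\gen(M)$. So both $\varphi_M\inv(K)$ and its complement in $\Omega$ are intersections of $\Omega$ with Thomason subsets. Both are then proconstructible and specialization closed in $\Omega$, hence closed in $\Omega$. This contradicts (b).

(a)$\Rightarrow$(b). Suppose that $(Q,K,M)$ violates (b), and work in the local category at $M$. We show that the nonconvex set $S=[Q,M]\setminus K$ is formally Thomason. We have $\Spc(A_S)=\Spc(\hunit_M)\sqcup\Spc(A_{S\setminus\{M\}})$. In the first piece, $\varphi_M\inv(K)$ is quasi-compact and open in the closed constructible set $\varphi_M\inv([Q,M])$. So $\varphi_M\inv(S)$ is closed and constructible, hence Thomason. For the second piece, let $V$ be the Thomason subset $K\cup\{M\}$. Then $\hom(e_V,\hunit_P)=0$ for $P\notin V$. It follows that $A_{S\setminus\{M\}}$ is killed by $\hom(e_V,-)$, and hence by $e_V\otimes-$. So on this piece the preimage of $S$ equals that of the closed set $[Q,M]$, and it is Thomason.

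For the last assertion, each component $K$ contains a point $P$ such that $Q<P$ is immediate. A lift of this specialization shows that $\varphi_M\inv(K)$ is not open in $\Omega$.
\end{proof}

\begin{Def}
We say that $\cat C$ has the \emph{Krull intersection property} if the following holds in each local category: for every nonzero morphism $h$ between compact objects there is a compact object $k$, supported at the closed point, with $h\otimes k\ne0$.
\end{Def}

\begin{Cor}\label{cor:krull}
Let $\cat C$ be stratified, with $X$ noetherian and each $\gen(M)$ finite-dimensional. If $\cat C$ has the Krull intersection property, then its dualizable localizing ideals correspond to the convex subsets of $X$.
\end{Cor}

\begin{proof}
We check the lifting condition of Theorem~\ref{thm:convex}. In the local category at $M$ we have $\hunit_M\otimes k\simeq k$ for $k$ compact and supported at $M$. So $\hunit_M$ kills no nonzero morphism of compact objects. In other words, the fiber of $\unit\to\hunit_M$ maps to $\unit$ by a phantom map. Given an immediate specialization $Q<P$, localize further at $P$, and let $A$ be the image of $\hunit_M$ and $\varphi$ its map on spectra. The fiber map remains phantom. Hence for every object $x$, the map $x\to A\otimes x$ is injective on morphisms from compact objects.

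Put $Y=\{P\}$ and choose compact objects $k$ and $c$ with supports $Y$ and $\{Q,P\}$. Suppose that $Q<P$ does not lift. Then $\varphi\inv(Q)$ is constructible and specialization closed, so $\varphi\inv(Q)$ and $\varphi\inv(P)$ are disjoint Thomason subsets. Thus $A$ kills the connecting map $c\otimes f_Y\to\Sigma c\otimes e_Y$, which is therefore phantom. The map $\unit\to f_Y$ factors through $\xi_k\colon\unit\to w_k$, and $c\otimes w_k\to c\otimes f_Y$ now lifts to $c$. Composing the lift with $c\otimes\xi_k$ gives an endomorphism $\sigma$ of $c$ with $\sigma\otimes k=0$ and $\sigma\otimes f_Y=\id$. The support of the cone of $\id-\sigma$ misses the closed point, so $\id-\sigma$ is invertible. But $f_Y$ kills $\id-\sigma$. Hence $c\otimes f_Y=0$, which contradicts $Q\in\supp(c)$.
\end{proof}

\begin{Exa}\label{exa:zou}
Let $\cat C$ be locally cohomologically stratified with noetherian spectrum. It is then stratified \cite[Section~3]{Zou25}. In each local category, $\End^*(\unit)$ is a graded-local noetherian ring, so the spectrum is finite-dimensional. Let $x_1,\dots,x_m$ be homogeneous generators of its maximal ideal. Let $h$ be a nonzero map of compact objects; by duality we may assume that it has the form $h\colon\unit\to c$. Krull's intersection theorem gives $n_1$ with $h\notin x_1^{n_1}\Hom^*(\unit,c)$, so $h$ remains nonzero in $c\otimes\cone(x_1^{n_1})$. Iterating, we find that $h\otimes k\neq0$ for some $k=\bigotimes_i\cone(x_i^{n_i})$, and this $k$ is supported at the closed point. Thus Corollary~\ref{cor:krull} and Theorem~\ref{thm:intro-cg} recover \cite[Theorem~4.9]{Zou25}.
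\end{Exa}

\begin{Exa}\label{exa:chromatic}
The category of $E(n)$-local spectra is stratified, and its spectrum is the chain of heights $0<1<\dots<n$ \cite{HS99,BHS23}. For $n\geq1$ it is not locally cohomologically stratified, as $\pi_*L_1\bbS$ is not noetherian. For $m\ge1$, the completed local unit at $m$ is $L_{K(m)}\bbS$, which maps to Morava $E$-theory $E_m$. We have $\Spc(E_m)\cong\Spec(\pi_0E_m)$ \cite{DS16}, and the chain of primes $0\subset(p)\subset\dots\subset(p,u_1,\dots,u_{m-1})$ lies over $0<1<\dots<m$. So Theorem~\ref{thm:convex} applies, and the dualizable localizing ideals correspond to the intervals of heights. By Theorem~\ref{thm:main}, for a finite set $S$ of heights the category of $\bigoplus_{h\in S}K(h)$-local spectra is dualizable if and only if $S$ is an interval.
\end{Exa}

\begin{Rec}
Let $G$ be a finite group and $\Der(\HZ_G)$ the category of derived Mackey functors. By \cite{PSW22}, its spectrum is noetherian and finite-dimensional, with points $P(H,p)$ indexed by conjugacy classes of subgroups $H$ and by $p$ prime or zero. These are pulled back from $\Der(\bbZ)$ along the geometric fixed point functors $\Phi^H$. The order is generated by the relations $P(H,0)<P(H,p)\le P(L,p)$, for $p$ prime and $L$ normal of $p$-power index in $H$. The category is stratified \cite{BHS23}.
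\end{Rec}

\begin{Prop}\label{prop:mackey}
The ideal $\Der(\HZ_G)_S$ is dualizable if and only if the following holds for every prime $p$ and all subgroups $K\trianglelefteq H\le G$ with $H/K$ an elementary abelian $p$-group:
\[
P(K,p),\,P(H,p)\in S\implies P(L,p)\in S\quad\text{for all }K\le L\le H.
\]
In particular, for cyclic $G$ every localizing ideal is compactly generated.
\end{Prop}

\begin{proof}
Let $U\subseteq X$ be the open subset where $|G|$ is invertible. It is one-dimensional and has finite complement. So $S\cap U$ is convex, hence formally Thomason, and $\varphi_{S\cap U}$ has image in $U$. By Theorem~\ref{thm:main} and Remark~\ref{rem:finite}, the ideal is dualizable if and only if $\varphi_M\inv(S)$ is specialization closed for each $M=P(K,p)\in S\setminus U$.

Put $W=N_G(K)/K$, and let $F\colon\Der(\HZ_G)\to\Der(\HZ_W)$ be restriction to $N_G(K)$ followed by geometric $K$-fixed points. On spectra it sends $P(H/K,q)$ to $P(H,q)$, so the only preimage of $M$ is $P(1,p)$. The completed local unit at $P(1,p)$ is the $p$-adic Borel cohomology spectrum $b$. The right adjoint $F_*$ is conservative, and $\unit\to F_*\unit$ is a $\Phi^K$-equivalence by the double coset formula. By the projection formula, $\unit\to F_*b$ is thus a $g_M$-equivalence, and its target is $g_M$-local. Hence $\hunit_M\simeq F_*b$ and $\Mod(\hunit_M)\simeq\Mod(b)$.

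For $1\ne E\le W$, the ring $\Phi^Eb$ vanishes unless $E$ is elementary abelian \cite{MNN19}. It is a $\bbZ_p$-algebra in which $|E|$, being a transfer, is zero. So the image of $\Spc(b)$ in $\Spc(\Der(\HZ_W)^c)$ contains only $P(1,0)$ and points $P(E,p)$ with $E$ an elementary abelian $p$-group. The specializations among these points are $P(1,0)<P(1,p)$, which imposes no condition since $M\in S$, and $P(E,p)\le P(E',p)$ for $E'\le E$.

Each of the latter lifts to $\Spc(b)$. Indeed, restriction to $E$ and reduction modulo $p$ give a tt-functor $\Mod(b)^c\to\Der^b(\bbF_pE)$. The spectrum of the target is the homogeneous spectrum of $H^*(E;\bbF_p)$ \cite{BCR97,Balmer10}. The support of $\bbF_p[E/E']$ is the linear subvariety $V_{E'}$ attached to $E'$, so the generic point of $V_{E'}$ lies over $P(E',p)$. It is a specialization of the generic point of $V_E$. This gives the stated condition.
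\end{proof}

\begin{Exa}
For $G=C_p$, the subset $\{P(C_p,0),P(1,p)\}$ gives a dualizable ideal. It is not convex, since it omits $P(C_p,p)$.
\end{Exa}

\begin{Exa}\label{exa:stone}
Let $X$ be a profinite set of finite Cantor--Bendixson rank, and let $R$ be the ring of locally constant functions from $X$ to a field $k$. Then $\Der(R)$ is stratified, as each $\Der(R)_{\{P\}}$ is $\Der(k)$. Here $A_S=\prod_Sk$, and $\varphi_S$ is the canonical surjection from the Stone--\v Cech compactification of the discrete set $S$ onto $\overline S\subseteq X$. This is a quotient map, and the Thomason subsets of a profinite set are its open subsets. Hence $\Der(R)_S$ is dualizable if and only if $S$ is locally closed.

All subsets of $X$ are convex. But in the ordinal space $X=\omega^2+1$, the set consisting of $\omega^2$ and the isolated points is not locally closed. So convexity does not imply dualizability. This also corrects \cite[Remark~4.23]{Zou25}, which asserts that all localizing ideals are dualizable over a semi-artinian absolutely flat ring.
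\end{Exa}

\begin{Exa}\label{exa:valuation}
Let $\kappa$ be an ordinal. Let $R$ be a valuation domain containing a field $k$, with value group $\bigoplus_{\alpha<\kappa}\bbZ$ ordered by the last nonzero coordinate. Choose $x_\alpha\in R$ whose value is the $\alpha$th basis vector. The primes form a chain $P_0\supset P_1\supset\dots\supset P_\kappa=0$, where $P_\alpha$ is the radical of $(x_\alpha)$ for $\alpha<\kappa$. Thus $\Spec(R)$ is noetherian. Each $\Der(R)_{\{P_\alpha\}}$ is generated by the residue field, which is $R_{P_\alpha}/x_\alpha$ for $\alpha<\kappa$, and is therefore minimal. So $\Der(R)$ is stratified.

For $\alpha<\kappa$, the ideal $P_{\alpha+1}=\bigcap_nx_\alpha^nR_{P_\alpha}$ kills the cohomology of every object supported at $P_\alpha$. The algebra $\hunit_{P_\alpha}$ is a complete discrete valuation ring whose two primes lie over $P_\alpha$ and $P_{\alpha+1}$. For finite $\kappa$, Remark~\ref{rem:finite} shows that every localizing ideal is dualizable.
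\end{Exa}

We close by showing that, given a measurable cardinal, the rank hypothesis cannot be removed from Theorem~\ref{thm:main}. The vanishing argument is modeled on those for the cohomology of large cardinals in \cite{BL19}.

\begin{Exa}\label{exa:measurable}
In Example~\ref{exa:valuation}, let $\kappa$ be measurable and let $\mathcal U$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Put
\[
S=\{P_\alpha\mid\alpha<\kappa\text{ odd}\}\cup\{P_\kappa\}.
\]
For odd $\alpha$, the generic point of $\Spec(\hunit_{P_\alpha})$ lies over $P_{\alpha+1}\notin S$. The limit of these points along a uniform ultrafilter, in the constructible topology of $\Spec(A_S)$, lies over $P_\kappa\in S$. So the complement of $\varphi_S\inv(S)$ is not proconstructible, and $S$ is not formally Thomason.

Nevertheless $\Der(R)_S\simeq\prod_{P\in S}\Der(R)_{\{P\}}$, which is compactly generated. To prove this it suffices to show that $\RHom(y_\alpha,\bigoplus_{\beta\ne\alpha}y_\beta)=0$ for objects $y_\beta$ supported at the points $P_\beta\in S$. Suppose first that $\alpha=\gamma+1$ is odd. The object $y_\alpha$ is $x_\alpha$-power torsion, and $x_\alpha$ is invertible on $\bigoplus_{\beta>\alpha}y_\beta$. The element $x_\gamma$ is invertible on $y_\alpha$ and kills the cohomology of $\bigoplus_{\beta<\alpha}y_\beta$. This gives the vanishing.

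For $\alpha=\kappa$, let $K=\bigcup_\gamma x_\gamma\inv R$ be the fraction field. By Postnikov towers it is enough to show that $\RHom(K,\bigoplus_{\beta<\kappa} M_\beta)=0$ for modules $M_\beta$ supported at $P_\beta$. This complex is the derived limit of the system $\gamma\mapsto\Hom(x_\gamma\inv R,\bigoplus M_\beta)$. Up to a quotient with zero transition maps, this is the system $N_\gamma=\bigoplus_{\beta>\gamma}M_\beta$ with the inclusions as transition maps. Clearly $\lim N_\gamma=0$.

Choose $k$-linear retractions $M_\beta^\kappa/\mathcal U\to M_\beta$ of the diagonal maps. Applied componentwise, they assign an element of $\prod M_\beta$ to each $\kappa$-sequence in $\bigoplus M_\beta$. This element has finite support because $\mathcal U$ is countably complete. The resulting linear operation depends only on a tail of the sequence, fixes constant sequences, and preserves each $N_\gamma$. Now let $c(\gamma_0<\dots<\gamma_n)\in N_{\gamma_0}$ be an $n$-cocycle with $n\ge1$. Applying the operation to the last variable of the cocycle identity exhibits $c$ as a coboundary. So all the derived limits vanish, as required.
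\end{Exa}

\end{document}
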